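\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\MP}{\mathcal{P}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\,\mathrm{d}}

\begin{document}

\title[A short proof of the Broucke--Vindas approximation theorem]{A short deterministic proof of the Broucke--Vindas generalized prime approximation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of the theorem of F.~Broucke and J.~Vindas [arXiv:2102.08478] on the approximation of a non-decreasing function $F$ by a discrete Beurling prime system $\mathcal{P}$. The primes are selected one at a time, in such a way that a single integral never increases. The argument treats continuous and discontinuous $F$ together and uses no probabilistic tail estimate.

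The same proof gives explicit constants, requires no growth condition on $F$, and improves the bound $|\pi_{\mathcal{P}}-F|\le 2$ to $|\pi_{\mathcal{P}}-F|<1$. We also show that the constant $1$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Diamond, Montgomery, and Vorhauer \cite{DMV} constructed their Beurling primes with large oscillation in two stages. They first designed a continuous prime distribution with a suitable zeta function, and then replaced it by a random discrete one. The second stage was refined by Zhang \cite{Zhang}, and later by Broucke and Vindas \cite{BV}, who reduced the error in the prime counting function from $O(\sqrt{x})$ to $O(1)$.

Recall that a \emph{generalized prime system} \cite{Beurling,DZ} is a sequence $\MP=\{p_j\}_{j=1}^{\infty}$ of real numbers with $1<p_1\le p_2\le\dotsb$ and $p_j\to\infty$. We write $\pi_{\MP}(x)=\#\{j: p_j\le x\}$. Given a non-decreasing right-continuous function $F$ on $[1,\infty)$, we set
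\[
	\Delta(x,t)=\sum_{p_j\le x}p_j^{-\I t}-\int_1^x u^{-\I t}\dif F(u),
\]
the integral being taken over $(1,x]$. The result of Broucke and Vindas reads as follows.

\begin{theorem}[Broucke, Vindas {\cite[Theorem 1.2]{BV}}]
\label{th: BV}
Suppose that $F$ is non-decreasing, right-continuous, and unbounded on $[1,\infty)$, that $F(1)=0$, and that $F(x)\ll x/\log x$. Then some generalized prime system $\MP$ satisfies, for all $x\ge1$ and $t\in\R$, both $|\pi_{\MP}(x)-F(x)|\le2$ and
\begin{equation}
\label{eq: BV}
	|\Delta(x,t)|\ll\sqrt{x}+\sqrt{\frac{x\log(|t|+1)}{\log(x+1)}}.
\end{equation}
For continuous $F$ one can moreover have $p_1<p_2<\dotsb$ and $|\pi_{\MP}(x)-F(x)|\le1$.
\end{theorem}

The estimate \eqref{eq: BV} allows one to compare the zeta function of $\MP$ with $\exp\bigl(\int_1^\infty u^{-s}\dif F(u)\bigr)$ as far as the line $\Re s=1/2$. This has made Theorem \ref{th: BV} a standard tool for constructing examples; see \cite{BDR,BDV,BKP,BV}.

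The aim of this paper is to give a simpler proof of Theorem \ref{th: BV}. The argument leads directly to the following stronger statement, in which nothing is assumed about the rate of growth of $F$.

\begin{theorem}
\label{th: main}
Suppose that $F$ is non-decreasing, right-continuous, and unbounded on $[1,\infty)$, and that $F(1)=0$. Then some generalized prime system $\MP$ satisfies, for all $x\ge1$ and $t\in\R$, both $|\pi_{\MP}(x)-F(x)|<1$ and
\begin{equation}
\label{eq: main}
	|\Delta(x,t)|\le 4+4\sqrt{(F(x)+1)\log\bigl((F(x)+1)(|t|+2)\log(\e x)\bigr)}.
\end{equation}
For continuous $F$ this system is strictly increasing.
\end{theorem}

Theorem \ref{th: BV} is an immediate consequence. Indeed, under its hypotheses we have $F(x)+1\ll x/\log(x+1)$ for all $x\ge1$. The outer logarithm in \eqref{eq: main} is then $\ll\log(x+1)+\log(|t|+1)$, and \eqref{eq: BV} follows.

We prove Theorem \ref{th: main} in Section \ref{sec: main}. Let us compare the argument with the original one\footnote{All numbering and comparisons refer to the arXiv version of \cite{BV}. The only other account known to us is in \cite[proof of Theorem 1.3]{BKP}. It follows the same scheme for the logarithmic integral and quotes the probability estimate from \cite{BV}.}. Broucke and Vindas discretize the continuous and atomic parts of $\mathrm{d}F$ separately, and split the atoms by a recursive rule. They apply a tail inequality of Kolmogorov and the Borel--Cantelli lemma at integer values of $t$. Further arguments then deal with the exceptional integers, with those that are large in terms of $x$, and with non-integer $t$. In our proof a change of variables turns $\mathrm{d}F$ into Lebesgue measure, so that atoms play no role. An induction keeps one integral over all frequencies $t\ge 0$ bounded by $1$, and \eqref{eq: main} is read off from that integral with the help of the trivial bound for a derivative.

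The idea of placing one prime in each unit of mass of $\mathrm{d}F$ is due to Broucke and Vindas, and the change of variables is the classical quantile transformation. Replacing random choices by successive choices that control a potential is the method of conditional expectations, used for balancing problems by Spencer \cite{Spencer}. Potentials of the Gaussian shape used below are known from Robbins' mixture martingales \cite{Robbins} and from online learning \cite{CFH,LS}. In particular, our Lemma \ref{lem: average} is a complex variant of \cite[Lemma 2]{LS}, and its convexity step is that of Hoeffding \cite{Hoeffding}. Our contribution is to combine these ideas into a proof of Theorem \ref{th: BV}. No result from the cited works is assumed.

In Section \ref{sec: optimality}, which is independent of the proof, we show that the bound for $\pi_{\MP}-F$ cannot be improved to a constant less than $1$.

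\section{The main result}
\label{sec: main}

We begin with an elementary inequality for the functions
\[
	\phi_n(z)=\frac1n\exp\biggl(\frac{|z|^2}{8n}\biggr),\qquad z\in\CC,\quad n=1,2,\dotsc.
\]

\begin{lemma}
\label{lem: average}
Let $I$ be an interval of length $1$, and let $g\colon I\to\CC$ be measurable with $|g|\le2$ and $\int_I g(y)\dif y=0$. Then, for all $z\in\CC$ and $n\ge1$,
\[
	\int_I\phi_{n+1}(z+g(y))\dif y\le\phi_n(z).
\]
\end{lemma}

\begin{proof}
Put $m=n+1$ and $w(y)=\Re(\bar z g(y))/(4m)$. Expanding the square gives
\[
	\frac{|z+g(y)|^2}{8m}\le\frac{|z|^2}{8m}+w(y)+\frac1{2m}.
\]
The function $w$ has mean zero and takes values in $[-a,a]$, where $a=|z|/(2m)$. Bounding the exponential function by its chord over $[-a,a]$, we get
\[
	\int_I\e^{w(y)}\dif y\le\cosh a\le\e^{a^2/2}=\exp\biggl(\frac{|z|^2}{8m^2}\biggr).
\]
Since $\e^{1/(2m)}\le1+1/m$, the integral in the lemma is at most $\theta\exp(\theta|z|^2/8)$ with $\theta=1/m+1/m^2$. Finally, $\theta\le1/(m-1)=1/n$.
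\end{proof}

\begin{proof}[Proof of Theorem \ref{th: main}]
\emph{Step 1: a change of variables.} For $y>0$ let $Q(y)=\min\{x\ge1: F(x)\ge y\}$. The minimum exists because $F$ is unbounded and right-continuous. The function $Q$ is non-decreasing, $Q>1$ since $F(1)=0$, and
\[
	Q(y)\le x\iff y\le F(x).
\]
In particular, $\mathrm{d}F$ is the image under $Q$ of Lebesgue measure on $(0,\infty)$.

We take $p_j=Q(y_j)$, with points $y_j\in(j-1,j)$ to be chosen. For any choice, $\pi_{\MP}(x)=\#\{j:y_j\le F(x)\}$ equals $\lfloor F(x)\rfloor$ or $\lceil F(x)\rceil$. Hence $\MP$ is a generalized prime system with $|\pi_{\MP}(x)-F(x)|<1$, and
\begin{equation}
\label{eq: Delta}
	\Delta(x,t)=\sum_{y_j\le F(x)}Q(y_j)^{-\I t}-\int_0^{F(x)}Q(y)^{-\I t}\dif y.
\end{equation}
If $F$ is continuous, then $F(p_j)=y_j$, so the $p_j$ are distinct.

\smallskip
\emph{Step 2: choice of the points.} For $n\ge0$ set
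\[
	D_n(t)=\sum_{j=1}^{n}Q(y_j)^{-\I t}-\int_0^nQ(y)^{-\I t}\dif y,
	\qquad
	J_n=\int_0^\infty\frac{\phi_{n+1}(D_n(t))}{(1+t)^2}\dif t.
\]
We choose the points successively so that $J_n\le1$ for every $n$. We have $D_0=0$ and $J_0=1$. Suppose that $y_1,\dots,y_{n-1}$ have been chosen with $J_{n-1}\le1$. Then $D_n(t)=D_{n-1}(t)+g_t(y_n)$, where
\[
	g_t(y)=Q(y)^{-\I t}-\int_{n-1}^nQ(v)^{-\I t}\dif v
\]
has modulus at most $2$ and mean zero on $(n-1,n)$. Regard $J_n$ as a function of $y_n$. By Tonelli's theorem and Lemma \ref{lem: average},
\begin{equation}
\label{eq: average}
	\int_{n-1}^nJ_n\dif y_n\le\int_0^\infty\frac{\phi_n(D_{n-1}(t))}{(1+t)^2}\dif t=J_{n-1}.
\end{equation}
So some $y_n\in(n-1,n)$ gives $J_n\le1$.

\smallskip
\emph{Step 3: the pointwise bound.} Fix $x\ge1$ and $t$; by conjugation we may assume $t\ge0$. Put $n=\lfloor F(x)\rfloor$ and $h=1/((n+1)\log(\e x))\le1$. Since $J_n\le1$, its integrand is at most $1/h$ at some point $\tau\in[t,t+h]$. Thus
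\[
	\exp\biggl(\frac{|D_n(\tau)|^2}{8(n+1)}\biggr)\le\frac{(n+1)(1+\tau)^2}{h}\le\bigl((n+1)(t+2)\log(\e x)\bigr)^2.
\]
For $0<y\le n$ we have $1<Q(y)\le x$. Hence $|D_n'|\le2n\log x$, and so $|D_n(t)-D_n(\tau)|\le2$. By \eqref{eq: Delta}, $\Delta(x,t)$ differs from $D_n(t)$ by at most one term of the sum and an integral over an interval of length less than $1$, so that $|\Delta(x,t)-D_n(t)|\le2$. Altogether,
\[
	|\Delta(x,t)|\le4+|D_n(\tau)|\le4+4\sqrt{(n+1)\log\bigl((n+1)(t+2)\log(\e x)\bigr)}.
\]
As $n\le F(x)$, this proves \eqref{eq: main}.
\end{proof}

Some applications of Theorem \ref{th: BV} use features of the original construction that are not part of its statement. The next two remarks show that these remain available.

\begin{remark}
The primes lie in the support of $\mathrm{d}F$, because $F(x)<y_j\le F(p_j)$ whenever $1\le x<p_j$. This is the property needed in \cite[Corollary 2.2]{BV}.
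\end{remark}

\begin{remark}
In \cite[Section 4]{BV} and \cite{BKP} the primes are random and must satisfy further almost sure conditions. Suppose that the $y_j$ are independent and uniformly distributed on the intervals $(j-1,j)$. The inequality \eqref{eq: average} holds for arbitrary $y_1,\dots,y_{n-1}$, so $E(J_n)\le1$ for all $n$. Therefore $K=\sum_{n\ge0}J_n/(n+1)^2$ is almost surely finite. Using $J_n\le K(n+1)^2$ in Step 3, we see that almost every choice of the points satisfies \eqref{eq: main} up to a factor depending only on $K$.
\end{remark}

\section{Optimality of the bound for the prime counting function}
\label{sec: optimality}

The choice $p_j=Q(j-1/2)$ always gives $|\pi_{\MP}-F|\le1/2$. In general, however, no constant less than $1$ is compatible with \eqref{eq: BV}.

\begin{proposition}
Let $0<c<1$. There is a function $F$ satisfying the hypotheses of Theorem \ref{th: BV} such that \eqref{eq: BV} fails for every generalized prime system with $|\pi_{\MP}(x)-F(x)|\le c$ for all $x\ge1$.
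\end{proposition}

\begin{proof}
Fix $0<\eps<1-c$. List the numbers
\[
	\exp(k+m2^{-k}),\qquad k=1,2,\dotsc,\quad m=1,\dots,2^k,
\]
as $a_1<b_1<a_2<b_2<\dotsb$, so that the $a_j$ correspond to odd $m$ and the $b_j$ to even $m$. Let $F(1)=0$, and let $\mathrm{d}F$ consist of a mass $\eps$ at each $a_j$ and a mass $1-\eps$ at each $b_j$. For $\e^k<x\le\e^{k+1}$ we have $F(x)<2^k<x^{\log2}$, so $F(x)\ll x/\log x$.

Suppose that $|\pi_{\MP}-F|\le c$. Then $\pi_{\MP}(b_j)\ge j-c>j-1$, while $\pi_{\MP}(x)\le j-1+\eps+c<j$ for $x<b_j$. This forces $p_j=b_j$ for all $j$. Now take $x=\e^{N+1}$ and $t=2^N\pi$, with $N$ a positive integer. At the point $u=\exp(k+m2^{-k})$, the value of $u^{-\I t}$ is $1$ if $k<N$ and $(-1)^m$ if $k=N$. Consequently,
\[
	\Delta(x,t)=\eps\sum_{b_j\le x}\bigl(b_j^{-\I t}-a_j^{-\I t}\bigr)=\eps2^N.
\]
The right-hand side of \eqref{eq: BV} is $O(\e^{N/2})$. Since $\sqrt{\e}<2$, that estimate fails as $N\to\infty$.
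\end{proof}

\end{document}
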